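\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\widehat{\mathfrak g}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}
\title{Braid groupoid action and the Drinfeld presentation of twisted quantum affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a Drinfeld presentation of the quantum affine superalgebras of all four twisted series,
$\mathfrak{sl}(2m+1|2n)^{(2)}$, $\mathfrak{sl}(2m|2n)^{(2)}$, $\mathfrak{osp}(2m+2|2n)^{(2)}$ and $\mathfrak{sl}(2m+1|2n+1)^{(4)}$,
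for $m+n\geq2$ and arbitrary parity sequences. All relations are explicit, and the Serre relations have length at most four. We prove that this presentation is isomorphic to the Drinfeld--Jimbo presentation. For $\mathfrak{sl}(k|k)$ the isomorphism holds modulo an ideal generated by Cartan elements. In the last series the Cartan currents have odd modes and do not commute.
\end{abstract}

\section{Introduction}

Most of the finite-dimensional representation theory of quantum affine algebras rests on Drinfeld's presentation by currents \cite{Dr}. Beck \cite{Be} related it to the Drinfeld--Jimbo presentation in the untwisted case by means of the braid group. Damiani \cite{Da} completed the proof of the isomorphism for all affine types, twisted ones included.

For affine Lie superalgebras the Drinfeld--Jimbo algebras were constructed by Yamane \cite{Y2}, who also introduced the currents in type $A$. The isomorphism in that type is due to Lin, Yamane and Zhang \cite{LYZ}, and $D(2,1;x)^{(1)}$ was studied in \cite{HSTY}. Wu, Lin and Zhang \cite{WLZ} treated $\mathfrak{osp}(2m+1|2n)^{(1)}$ with the standard parity sequence. Bezerra, Futorny and Kashuba \cite{BFK} constructed a surjection for the untwisted orthosymplectic types with any parity sequence. The classical types have recently been approached through shuffle algebras by Negu\c t and Tsymbaliuk \cite{NT}.

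Less is known in the twisted case. Drinfeld presentations exist for $\mathfrak{osp}(2|2n)^{(2)}$ and $\mathfrak{sl}(1|2n)^{(2)}$ \cite{KLT,XZ2}, which have no isotropic roots. The series $\mathfrak{sl}(2m+1|2n)^{(2)}$ is related to the untwisted algebras of \cite{WLZ} by the correspondence $q\mapsto-q$ of \cite{XZ1}. To our knowledge, no presentation has been established for the other twisted algebras with isotropic roots, and none has been proposed for $\mathfrak{sl}(2m+1|2n+1)^{(4)}$.

In this paper we treat all four twisted series in van de Leur's classification \cite{vdL}. The presentation is Definition~\ref{def} and the main result is Theorem~\ref{main}. The series $\mathfrak{sl}(2m+1|2n+1)^{(4)}$ needs relations of a new kind. Its null root is odd, so the modes of one current alternate in parity. The commutator $[x^+_r,x^-_s]$ is then not determined by $r+s$, and the loop Cartan subalgebra is not supercommutative.

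We work with generic $q$. For the algebras built on $\mathfrak{sl}(k|k)$ we show that the kernel of our map is generated by Cartan elements, but we do not list these elements.

As in \cite{Be,Y2,WLZ}, the currents come from translations in the Weyl groupoid. As in \cite{LYZ,WLZ}, the general relations are deduced from a few relations between neighbouring modes. We obtain the latter by counting dimensions, so neither the normalizing constants of the braid operators nor the affine Serre relations are needed. For injectivity we rely on Tsymbaliuk's theorem in type $A$ \cite{Ts}. In two series we compare with type $A$ locally in the spectral parameters, an idea also found in the folding of shuffle algebras \cite{NW}. In the other two we straighten products of vector representations.

Section 2 fixes the root data. Section 3 contains the two presentations and the main theorem. In Section 4 we construct the currents and derive their relations, and in Section 5 we prove the theorem.

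\section{Preliminaries}

The ground field is $\K=\mathbb C(q)$, and $[X,Y]$ is the supercommutator. Fix $N\geq2$ and signs $s_1,\dots,s_N$, of which $m$ equal $1$ and $n$ equal $-1$. On the lattice with basis $\ve_1,\dots,\ve_N,\delta$ put $(\ve_a,\ve_b)=s_a\delta_{ab}$ and $(\delta,\cdot)=0$. The vector $\ve_a$ is odd exactly when $s_a=-1$, and $\delta$ is odd exactly in type IV below. A real root is \emph{reduced} if it is not twice a root. The contragredient superalgebra $\g$ is one of the following \cite{vdL}, where $a\neq b$ and $k\in\Z$.

\begin{itemize}
\item[I.] $\mathfrak{sl}(2m+1|2n)^{(2)}$. The reduced real roots are $\pm\ve_a+k\delta$, $\pm\ve_a\pm\ve_b+k\delta$, and $\pm2\ve_a+(2k+1)\delta$ with $s_a=1$. The multiplicity of $k\delta$ is $N$.
\item[II.] $\mathfrak{sl}(2m|2n)^{(2)}$. They are $\pm\ve_a\pm\ve_b+k\delta$, and $\pm2\ve_a+k\delta$ with $(-1)^k=-s_a$. The multiplicity of $k\delta$ is $N$ for even $k$ and $N-1$ for odd $k$.
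\item[III.] $\mathfrak{osp}(2m+2|2n)^{(2)}$. They are $\pm\ve_a+k\delta$ and $\pm\ve_a\pm\ve_b+2k\delta$. The multiplicity of $k\delta$ is $N$ for even $k$ and $1$ for odd $k$.
\item[IV.] $\mathfrak{sl}(2m+1|2n+1)^{(4)}$. They are the same as in type III. The multiplicity of $k\delta$ is $N,1,N+1,1$ for $k\equiv0,1,2,3 \pmod 4$.
\end{itemize}
In types II and IV with $m=n$, the algebra $\g$ is built on $\mathfrak{psl}$ and some imaginary multiplicities are smaller. We call these cases \emph{degenerate}.

In type II we assume $s_N=-1$. This loses nothing, since one may replace $s_a,q,\ve_a$ by $-s_a,q^{-1},\ve_a+\delta/2$. We also assume $N\geq3$ in type II. This omits only the Lie algebra $A_3^{(2)}$ and the twist of $\mathfrak{sl}(2|2)$, which is not an affine Kac--Moody superalgebra.

Let $I=\{1,\dots,N\}$ and $\alpha_i=\ve_i-\ve_{i+1}$ for $i<N$. Put $\alpha_N=2\ve_N$ in type II and $\alpha_N=\ve_N$ otherwise. In types I and II let $\alpha_0=\delta-2\ve_1$ if $s_1=1$, and $\alpha_0=\delta-\ve_1-\ve_2$ if $s_1=-1$. In types III and IV let $\alpha_0=\delta-\ve_1$. Write $\widehat Q$ for the root lattice and $B_{ij}=(\alpha_i,\alpha_j)$. The vector $\alpha_i+r\delta$ is a root exactly when $r\in d_i\Z$, where
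\[
(d_1,\dots,d_N)=(1,\dots,1,1),\quad(1,\dots,1,2),\quad(2,\dots,2,1),\quad(2,\dots,2,1)
\]
in types I, II, III, IV. Put $e_i=d_i$, except that $e_N=2$ in type IV. The node $N$ is called \emph{special} in type I with $s_N=1$.

The real roots cut the affine space $\{\delta=1\}$ into chambers. The walls of a chamber $C$ form a base $\Pi(C)$, and adjacent chambers differ by an even or odd reflection. Let $C_0$ have base $\alpha_0,\dots,\alpha_N$. For $r\in\prod_id_i\Z$, the translate of $C_0$ with walls $\alpha_i+r_i\delta$ $(i\in I)$ is a chamber $C_r$. If $r\leq r'\leq r''$ componentwise, minimal galleries from $C_r$ to $C_{r'}$ and from $C_{r'}$ to $C_{r''}$ concatenate to a minimal gallery. Every root crossed by it has positive classical part.

\section{Twisted quantum affine superalgebras}

For elements of weights $\lambda$ and $\mu$ put
\[
\br{X,Y}_\pm=XY-(-1)^{|X||Y|}q^{\pm(\lambda,\mu)}YX,\qquad \br{X,Y}=\br{X,Y}_+ .
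\]

\subsection{Drinfeld--Jimbo presentation}

For a chamber $C$, the superalgebra $U(C)$ has generators $K_\lambda$ $(\lambda\in\widehat Q)$ and $E_\beta,F_\beta$ $(\beta\in\Pi(C))$, of weights $0,\beta,-\beta$. The $K_\lambda$ span the group algebra $\K[\widehat Q]$, and
\[
K_\lambda XK_\lambda^{-1}=q^{(\lambda,\operatorname{wt}X)}X,\qquad [E_\beta,F_\gamma]=\delta_{\beta\gamma}(K_\beta-K_\beta^{-1}).
\]
The remaining relations form the radicals of the standard pairing, whose generators were found by Yamane \cite{Y2}. We have absorbed the usual factor $q-q^{-1}$ into $F_\beta$. There is a triangular decomposition $U(C)=U^-\otimes\K[\widehat Q]\otimes U^+$. For $X\in U^+$ write
\[
[X,F_\beta]=\partial_\beta(X)K_\beta+\partial'_\beta(X)K_\beta^{-1}.
\]
The vanishing of the radical means the following.

\begin{lemma}\label{nichols}
If $X\in U^+$ has nonzero weight and $\partial_\beta X=0$ for all $\beta\in\Pi(C)$, then $X=0$.
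\end{lemma}

Put $U=U(C_0)$, $E_i=E_{\alpha_i}$, $F_i=F_{\alpha_i}$, $K_i=K_{\alpha_i}$ and $c=K_\delta$. The element $c$ is central. The \emph{mirror} of a statement is obtained by reversing products, exchanging positive and negative generators, and inverting $q$ and the $K_\lambda$. It corresponds to the anti-automorphism $E_\beta\mapsto F_\beta$, $F_\beta\mapsto-E_\beta$.

\subsection{Drinfeld presentation}

Consider symbols $x^\pm_{i,r}$ $(i\in I,\ r\in d_i\Z)$ of weight $\pm\alpha_i+r\delta$, having the parity of this weight. Put $x_i^\pm(z)=\sum_rx^\pm_{i,r}z^{-r}$. For $i,j\in I$ and $d=\max(d_i,d_j)$, define quadratic expressions $Q(a,b)$ in $x=x^\pm$ by
\begin{align}
&[x_{i,a},x_{j,b}] &&\text{if }B_{ij}=0,\tag{Q0}\\
&\br{x_{i,a+d},x_{j,b}}_\pm+(-1)^{|x_{i,a}||x_{j,b}|}\br{x_{j,b+d},x_{i,a}}_\pm &&\text{if }i\neq j,\ B_{ij}\neq0,\tag{Q1}\\
&\br{x_{i,a+d},x_{i,b}}_\pm+\br{x_{i,b+d},x_{i,a}}_\pm &&\text{if }i=j\text{ is not special},\ B_{ii}\neq0.\tag{Q2}
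\end{align}
If $N$ is special, or in type IV, we also use, with $x_r=x^\pm_{N,r}$,
\begin{equation}
\br{x_{a+2},x_b}_\pm+\br{x_{b+2},x_a}_\pm+\beta^\pm(x_{a+1}x_{b+1}+x_{b+1}x_{a+1}).\tag{Q3}
\end{equation}
For the special node, $\beta^\pm=q^{\mp1}-q^{\pm2}$. In type IV,
\[
\beta^\pm=\pm\big((-1)^{|x_a|}+q^{\pm s_N}\big),
\]
and for $i=j=N$ both (Q2) and (Q3) are taken only with $a\equiv b\pmod2$. In every monomial of $Q(a,b)$, the factor whose mode involves $a$ is called \emph{marked}.

The Serre expressions of type $A$, in $x=x^+$, are
\begin{align}
&\operatorname{Sym}_{z_1,z_2}\br{x_i(z_1),\br{x_i(z_2),x_{i\pm1}(w)}}&&\text{if }B_{ii}\neq0,\tag{S1}\\
&\operatorname{Sym}_{z_1,z_2}\br{\br{\br{x_{i-1}(u),x_i(z_1)},x_{i+1}(w)},x_i(z_2)}&&\text{if }B_{ii}=0,\tag{S2}
\end{align}
whenever the nodes involved exist.

\emph{In types III and IV} the Serre expressions are the coefficients of (S1) and (S2) for $i<N$, with signs computed mode by mode, together with
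\begin{align}
&\br{x_{N,r+1},\br{x_{N-1,s},x_{N,r}}},\tag{S3}\\
&\br{x_{N,r},\br{x_{N,r},\br{x_{N,r},x_{N-1,s}}}}.\tag{S4}
\end{align}

\emph{In types I and II} we unfold the diagram. Take the type $A$ diagram of the sequence $(s_1,\dots,s_N,1,s_N,\dots,s_1)$ in type I, and of $(s_1,\dots,s_N,s_N,\dots,s_1)$ in type II. Let $\widetilde B$ be its bilinear form and $\sigma$ its flip. Define currents for all its nodes by $x_{\sigma i}(z)=x_i(-z)$. Put
\[
\omega_{ij}(z,w)=z+q^{\widetilde B_{i,\sigma j}}w\ \text{ if }\widetilde B_{i,\sigma j}\neq0,\qquad \omega_{ij}=1\ \text{ otherwise}.
\]
Expand (S1) and (S2) for the unfolded diagram, using $\widetilde B$, and multiply each product $x_{i_1}(z_1)\cdots x_{i_k}(z_k)$ by $\prod_{a<b}\omega_{i_ai_b}(z_a,z_b)$. The coefficients of the resulting series are the Serre expressions.

\begin{definition}\label{def}
The superalgebra $\cU$ is generated by $\K[\widehat Q]$, the $x^\pm_{i,r}$, and elements $\psi^\pm_{i;r,s}$ $(r,s\in d_i\Z)$ of weight $(r+s)\delta$. Here
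\[
\psi^\pm_{i;r,s}=0\ \text{ if }\pm(r+s)<0,\qquad\psi^\pm_{i;r,-r}=K_i^{\pm1}.
\]
The relations are as follows.
\begin{itemize}
\item[(D1)] $K_\lambda XK_\lambda^{-1}=q^{(\lambda,\operatorname{wt}X)}X$ for every generator $X$.
\item[(D2)] $[x^+_{i,r},x^-_{j,s}]=\delta_{ij}(c^{-s}\psi^+_{i;r,s}-c^{-r}\psi^-_{i;r,s})$ and $\psi^\pm_{i;r+e_i,s-e_i}=\psi^\pm_{i;r,s}$.
\item[(D3)] All $Q(a,b)$ vanish.
\item[(D4)] Let $Q=Q(a,b)$ be an expression in $x^\pm$ with marked node $i$, let $y=x^\mp_{i,s}$, and let $\eta\in\{+,-\}$. Expand $[Q,y]$ by the Leibniz rule. Keep only the terms in which $y$ meets the marked factor, and from (D2) keep only $\psi^\eta$. The result $Q[y,\eta]$ vanishes.
\item[(D5)] The Serre expressions vanish, and so do their mirrors under $x^+_{i,r}\mapsto x^-_{i,-r}$.
\end{itemize}
\end{definition}

Call a node \emph{scalar} unless it is the node $N$ in type IV. For a scalar node put $\psi^\pm_i(z)=\sum_r\psi^\pm_{i;r,0}z^{-r}$. Then (D4) takes the familiar form
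\begin{equation}\label{scalar}
\begin{aligned}
\psi_i^\pm(z)x_j^\pm(w)\psi_i^\pm(z)^{-1}&=g_{ij}(z/w)^{\pm1}x_j^\pm(w),\\
\psi_i^\mp(z)x_j^\pm(w)\psi_i^\mp(z)^{-1}&=g_{ij}(z/cw)^{\pm1}x_j^\pm(w),
\end{aligned}
\end{equation}
with $g_{ij}$ expanded in the same powers of $z$ as the series $\psi$. Here
\[
g_{ij}(u)=\frac{q^{B_{ij}}u^d-p}{u^d-p\,q^{B_{ij}}},
\]
where $p=-1$ if $i=j$ is odd and non-isotropic, and $p=1$ otherwise. The one exception is the special node, for which $g_{NN}(u)=\frac{(q^2u-1)(q^{-1}u+1)}{(u-q^2)(u+q^{-1})}$. The node $N$ in type IV carries two series $\psi^+$ and two series $\psi^-$, one of each for each parity of $s$, and (D4) mixes them.

Let $\cU^>$ and $\cU^<$ be generated by the $x^+$ and by the $x^-$. Let $\cU^0$ be generated by the $\psi^\pm$ and $\K[\widehat Q]$.

\begin{theorem}\label{main}
There is a surjective homomorphism $\Psi:\cU\to U$ with
\[
K_\lambda\mapsto K_\lambda,\qquad x^+_{i,0}\mapsto E_i,\qquad x^-_{i,0}\mapsto F_i,
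\]
which sends every $x^\pm_{i,r}$ to a braid groupoid translate of a Chevalley generator. In all non-degenerate cases $\Psi$ is an isomorphism, and $\cU\cong\cU^<\otimes\cU^0\otimes\cU^>$ as a vector space. In the degenerate cases $\Psi$ is injective on $\cU^>$ and $\cU^<$, and its kernel is generated by $\ker\Psi\cap\cU^0$.
\end{theorem}

The proof is given in Section 5.

\section{Braid groupoid action on Chevalley generators}

\subsection{Lusztig isomorphisms}

A minimal gallery from $C$ to $C'$ gives an isomorphism $T_{C,C'}:U(C')\to U(C)$ which fixes every $K_\lambda$. Suppose $C$ and $C'$ are adjacent along $\beta\in\Pi(C)$. Up to scalars, $T_{C,C'}$ then sends $E_{-\beta}$ to $F_\beta K_\beta^{-1}$ and the other positive generators to brackets $\br{\cdots\br{E_\gamma,E_\beta},\dots,E_\beta}$.

We use the following facts and their mirrors; see \cite[\S7]{Y2}, \cite{He} and \cite[Chapter 14]{HS}. The last two sources deal with arbitrary diagonal braidings. Ours is $(-1)^{|\lambda||\mu|}q^{(\lambda,\mu)}$, and one passes to superalgebras by adjoining the parity operator.

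\begin{itemize}
\item[(T1)] $T_{C,C'}$ is independent of the minimal gallery, up to rescaling the Chevalley generators. If $\beta\in\Pi(C')$ is positive on $C$, then $T_{C,C'}(E_\beta)$ and $T_{C',C}^{-1}(E_\beta)$ lie in $U^+(C)$.
\item[(T2)] Let $X_1,\dots,X_l\in U^+(C)$ be the root vectors of the roots crossed successively by the gallery. Their ordered monomials, with exponents at most one at isotropic roots, form a basis of a subalgebra $U^+[C,C']$ independent of the gallery. For $a<b$, the bracket $\br{X_b,X_a}$ is a combination of monomials in $X_{a+1},\dots,X_{b-1}$. Multiplication, in either order, identifies $U^+(C)$ with the tensor product of $U^+[C,C']$ and $U^+(C)\cap T_{C,C'}U^+(C')$.
\item[(T3)] If $C'$ is adjacent to $C$ along $\beta$, then
\[
U^+(C)\cap T_{C,C'}U^+(C')=\ker\partial'_\beta,\qquad U^+(C)\cap T_{C',C}^{-1}U^+(C')=\ker\partial_\beta .
\]
\end{itemize}

Two consequences of (T1) and (T3) will be used. If the gallery first crosses $\beta$, then $\partial'_\beta$ kills $X_2,\dots,X_l$. If $\beta\in\Pi(C)$ is not crossed at all, then $\partial_\beta$ kills $U^+[C,C']$; to see this, prolong the gallery backwards across $\beta$.

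\subsection{Quantum root vectors}

By (T1) there are isomorphisms $\iota_r:U(C_r)\to U$ such that $\iota_0=\mathrm{id}$ and, up to rescaling, $\iota_{r'}=\iota_rT_{C_r,C_{r'}}$ for $r\leq r'$. We call $\iota_r$ the \emph{frame} $r$, and put
\[
U_r^\pm=\iota_rU^\pm(C_r),\qquad \cN_{r,r'}=\iota_rU^+[C_r,C_{r'}].
\]
For any $r$ with $r_i=k$, define
\[
x^+_{i,k}=\iota_r(E_{\alpha_i+k\delta}),\qquad x^-_{i,-k}=\iota_r(F_{\alpha_i+k\delta}).
\]
By (T1) this pair depends only on $(i,k)$, up to mutually inverse scalars. We fix the scalars in Lemma~\ref{norm}. For $r_i\leq k<r_i'$, the element $x^+_{i,k}$ spans its weight space in $\cN_{r,r'}$. For $k>r_i$ it is killed by the operator $\partial'_i$ of the frame $r$. Hence, for $d>0$,
\[
h^{(d)}_{i,k}:=K_{\alpha_i+k\delta}^{-1}\,[x^+_{i,k+d},x^-_{i,-k}]\in U_r^+\qquad\text{whenever }r_i=k .
\]
Put $\theta_{i,k}=h^{(d_i)}_{i,k}$. Define $\psi^\pm_{i;r,s}\in U$ by the first formula in (D2), and put $\theta'_{i,k}=K_i\psi^-_{i;k,-k-d_i}$.

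Let $M$ be the space of $X\in U^+$ of degree one in $E_0$ such that $\partial'_jX=0$ for all $j\in I$. We state the next lemma in the frame $0$. It holds in every frame, with shifted modes.

\begin{lemma}\label{M}
\begin{itemize}
\item[(1)] If $d_i=1$, then $M_{\delta+\alpha_i}=\K x^+_{i,1}$ and $M_{\delta-\alpha_i}=\K x^-_{i,1}K_{\delta-\alpha_i}$. If $d_i=2$, both spaces vanish.
\item[(2)] If $d_i=1$, then $\theta_{i,0},\theta_{i,-1}\in M_\delta$. Their commutators with $x^+_{j,0}$ and $x^-_{j,0}$ are multiples of $x^+_{j,1}$ and $c\,x^-_{j,1}$ respectively, and vanish if $d_j=2$.
\item[(3)] In types III and IV, $\dim M_\delta=1$.
\item[(4)] $U$ is generated by the $x^\pm_{i,r}$ and the $K_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $M$ is the degree one part of the coinvariants for the subalgebra generated by $E_1,\dots,E_N$ (see \cite{HS}). It is stable under $\mathbf e_j=\br{\,\cdot\,,E_j}$ and $\mathbf f_j=\partial_j$ for $j\in I$. It is generated from $E_0$ by the $\mathbf e_j$, and the $\mathbf f_j$ carry every nonzero weight vector back to a nonzero multiple of $E_0$. The dimension of $M_\mu$ is the multiplicity of $\mu$ as a root of $U^+$. Reflections preserve multiplicities, so for $\mu\neq\delta$ it is $1$ if $\mu$ is a real root and $0$ otherwise.

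Let $d_i=1$. The element $x^+_{i,1}$ is killed by $\partial_i'$. It supercommutes with $F_j$ for $j\in I\setminus\{i\}$, because both are Chevalley generators in one frame. So $x^+_{i,1}\in M$.

Next let $r$ have $r_i=-1$ and all other entries zero, and let $C'$ be obtained from $C_r$ by crossing $\alpha_i-\delta$. Then $x^-_{i,1}K_{\delta-\alpha_i}$ is a multiple of $T_{C',C_0}^{-1}(E_{\delta-\alpha_i})\in U^+$. A minimal gallery from $C'$ to $C_0$ remains minimal when prolonged across any $\alpha_j$ with $j\in I$. By (T1) and (T3), this element lies in $M$. This proves (1).

Part (2) follows, since $\theta_{i,0}=\mathbf f_i(x^+_{i,1})$ and $\theta_{i,-1}$ is a multiple of $\mathbf e_i(x^-_{i,1}K_{\delta-\alpha_i})$. In types III and IV the affine diagram is a chain and $\delta=\alpha_0+\dots+\alpha_N$. So $M_\delta$ is spanned by $\mathbf e_N\cdots\mathbf e_1E_0$, and this vector is nonzero because $\mathbf e_N\cdots\mathbf e_1E_0$ is a bracket along a chain. This proves (3).

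Finally, some $d_i$ equals $1$, so $E_0$ is obtained from $x^+_{i,1}$ by the $\mathbf f_j$. Together with its mirror this gives (4).
\end{proof}

\subsection{Relations among the root vectors}

Put $\tau_{ij}=q^{B_{ij}}-q^{-B_{ij}}$.

\begin{lemma}\label{shape}
The following hold in $U$.
\begin{itemize}
\item[(1)] For $i\neq j$ we have $[x^+_{i,r},x^-_{j,s}]=0$, and (Q0) vanishes when $B_{ij}=0$. If $B_{ii}=0$, then $(x^\pm_{i,r})^2=0$.
\item[(2)] The expression (Q1) vanishes after its second term is multiplied by a suitable scalar $\kappa^\pm(a,b)\neq0$. Moreover,
\begin{equation}\label{nb}
[h^{(d)}_{i,a},x^+_{j,b}]=\kappa^+(a,b)\,\tau_{ij}\,x^+_{j,b+d},\qquad
[h^{(d)}_{i,-a-d},x^-_{j,b}]=-\kappa^-(a,b)\,\tau_{ij}\,c^d\,x^-_{j,b+d}.
\end{equation}
\item[(3)] Let $i$ be non-isotropic and not special, and let $d=d_i$. Then $\br{x^\pm_{i,a+d},x^\pm_{i,a}}_\pm=0$, and
\begin{equation}\label{self}
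[\theta_{i,a},x^+_{i,a}]=\pi_a\tau_{ii}\,x^+_{i,a+d},\qquad
[\theta_{i,-a-d},x^-_{i,a}]=-\epsilon\,\tau_{ii}\,c^d\,x^-_{i,a+d},
\end{equation}
where $\pi_a=(-1)^{|x_{i,a}|}$ and $\epsilon=(-1)^{|x_{i,a}||x_{i,a+d}|}$. If $i$ is isotropic, then $\theta_{i,a}$ commutes with $x^+_{i,a+d_i}$ and $x^-_{i,-a}$.
\end{itemize}
\end{lemma}

\begin{proof}
The relations in (1) are relations between Chevalley generators of one frame.

For (2), work in a frame $r$ with $r_i=a$ and $r_j=b$. Consider the weight space of $\cN_{r,r'}$ containing $x^+_{i,a+d}x^+_{j,b}$, for large $r'$. By (T2) it has dimension three: there are two ordered products and one root vector. So the four products occurring in (Q1) are linearly dependent.

Apply $\partial'_i$ and $\partial'_j$ to such a dependence. They kill $x^+_{i,a+d}$ and $x^+_{j,b+d}$. This forces the dependence to be a combination of the two brackets in (Q1). Each bracket is nonzero, being the bracket of two adjacent Chevalley generators of some frame. So both coefficients are nonzero. The relation for $x^-$ is the mirror. Commuting these relations with $x^\mp_{i,-a}$ gives \eqref{nb}.

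The first relation in (3) follows from (T2), since no monomial in the intermediate root vectors has the required weight. Commuting it with $x^\mp_{i,-a}$ gives \eqref{self}. The last assertion follows in the same way from $(x^\pm_{i,r})^2=0$.
\end{proof}

\begin{lemma}\label{norm}
The root vectors can be normalized, with $x^+_{i,0}=E_i$, so that:
\begin{itemize}
\item[(1)] $\theta_{i,r}=\theta_i$ is independent of $r$, and $\theta'_{i,r}$ depends only on $r$ modulo $e_i$;
\item[(2)] all expressions (Q1) vanish, and $Q(a,a)=0$ for all expressions with $i=j$;
\item[(3)] for each scalar node $i$ there are constants $\gamma_{ij}$ with
\begin{equation}\label{shift}
[\theta_i,x^+_{j,r}]=\gamma_{ij}\,x^+_{j,r+d_i},\qquad[\theta_i,x^-_{j,r}]=-\gamma_{ij}\,c^{d_i}x^-_{j,r+d_i},
\end{equation}
and $\gamma_{ij}\neq0$ exactly when $B_{ij}\neq0$ and $d_j\leq d_i$.
\end{itemize}
\end{lemma}

\begin{proof}
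\emph{The elements $\theta_{j,r}$.} Suppose $j$ has a neighbour $i$ with $\max(d_i,d_j)=d_j$. The element $h_{i,a}^{(d_j)}$ commutes with $[x^+_{j,r},x^-_{j,-r}]\in\K[\widehat Q]$. By \eqref{nb} this gives
\begin{equation}\label{prop}
\kappa^+(a,r)\,\theta_{j,r}=\kappa^-(-a-d_j,-r)\,\theta_{j,r-d_j}.
\end{equation}
The only node without such a neighbour is $N$ in types III and IV. There $\theta_{N,r}$ and $\theta_{N,r-1}$ are proportional by Lemma~\ref{M}(2),(3).

All $\theta_{j,r}$ are nonzero, by \eqref{nb} or \eqref{self}. Rescale the pairs $(x^+_{j,r},x^-_{j,-r})$ successively so that $\theta_{j,r}=\theta_j$. We may still multiply $x^\pm_{j,\pm kd_j}$ by $\lambda_j^{\pm k}$. The mirror argument shows that the $\theta'_{j,r}$ are proportional to each other.

\emph{The constants $\kappa^\pm$.} Consider an edge $\{i,j\}$ with $d_j=d$. By \eqref{nb}, with $i$ and $j$ interchanged, $\kappa^\pm(a,b)$ is determined by the action of $\theta_j$. So it is independent of $b$. If $d_i=d$, it is likewise independent of $a$.

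If $d_i<d$, take $H=\theta_{N-2}$ in type II and $H=\theta_N$ in types III and IV. By Lemmas~\ref{M} and \ref{shape}, $H$ supercommutes with all $x_j^\pm$. It raises the modes of $x^\pm_i$ by one, with nonzero coefficients of period two. Applying $\operatorname{ad}H$ to the relation with indices $(a,b)$ gives $\kappa^\pm(a+1,b)=\kappa^\pm(a,b)$.

Thus $\kappa^\pm$ are constants, and they are equal by \eqref{prop}. The diagram is a chain, so the $\lambda_j$ can be chosen to make all of them $1$. Start from node $N-1$ in type II and from node $N$ otherwise. This proves that (Q1) vanishes. It also proves (3), except for $\gamma_{NN}$ at the special node.

\emph{The special node.} On a vector of $M$ of weight $\mu$ with $(\mu,\alpha_N)=k$, the defining relations give
\[
\mathbf f_N\mathbf e_N-q\,\mathbf e_N\mathbf f_N=1-q^{2k}.
\]
The space $M_{\delta+2\alpha_N}$ is spanned by a vector $u\neq0$ with $\mathbf e_Nu=0$. So $\mathbf e_N\mathbf f_Nu=(q^3-q^{-1})u$, and $\mathbf f_Nu$ is a nonzero multiple of $x^+_{N,1}$. Hence
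\[
[\theta_N,x^+_{N,0}]=\mathbf e_N\mathbf f_Nx^+_{N,1}=\gamma\, x^+_{N,1},\qquad \gamma=q^2+q-q^{-1}-q^{-2}.
\]
The same holds in all frames. Commuting $\theta_N$ with $[x^+_{N,r},x^-_{N,-r}]$ shows that its coefficient on $x_N^-$ is $-\gamma c$. This completes (3).

By (T2) and its mirror, $\br{x_{a+2},x_a}_\pm+\beta^\pm x_{a+1}^2=0$ for some scalars $\beta^\pm$, where $x=x_N^\pm$. Commute this with $x^\mp_{N,-a-1}$. By Lemma~\ref{M}(2) and its mirror, the terms containing $K_N$ and those containing $K_N^{-1}$ vanish separately. The former give
\[
\gamma+\beta^+(1+q^{-1})=0,\qquad-\gamma+\beta^-(1+q)=0.
\]
These are the values of $\beta^\pm$ in (Q3).

\emph{The node $N$ in type IV.} Put $t=q^{s_N}$. Here $\theta_N$ is odd and $\epsilon=1$. Apply the odd derivation $\operatorname{ad}\theta_N$ to $x_{a+1}x_a-t^{\pm1}x_ax_{a+1}=0$. By \eqref{self} we get
\[
x_{a+2}x_a-\pi_at^{\pm1}x_ax_{a+2}\pm(\pi_a+t^{\pm1})x_{a+1}^2=0,
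\]
which is (Q3) with $a=b$. This completes (2).

\emph{The elements $\theta'_{j,r}$.} Let $H$ be the element $h^{(d_j)}_{i,a}$ used in \eqref{prop}, or $\theta_N$ if there is none. Compute the commutator of $H$ with $[x^+_{j,r},x^-_{j,-r-d_j}]$. It shows that $[H,\theta'_{j,r}]$ is a nonzero multiple of $c^{d_j}-c^{-d_j}$, with a coefficient depending only on $r$ modulo $e_j$. Since the $\theta'_{j,r}$ are proportional, (1) follows.
\end{proof}

\begin{proposition}\label{rel}
The elements $x^\pm_{i,r},\psi^\pm_{i;r,s}\in U$ satisfy (D1)--(D4).
\end{proposition}

\begin{proof}
In each $Q$, the terms with the highest marked mode form the bracket $\br{\text{marked},\text{unmarked}}_\pm$. The terms with the lowest marked mode form a multiple of the opposite bracket. Hence
\begin{equation}\label{top}
Q[y,+]=\text{(unit)}\cdot\br{\psi^+,x}_\pm+(\text{terms with }\psi^+\text{ of lower degree}),
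\end{equation}
where the degree of $\psi_{i;r,s}$ is $r+s$. We call the degree of the leading $\psi^+$ the degree of $Q[y,+]$. If it is zero, $Q[y,+]$ vanishes by (D1). The mirror statements hold for $Q[y,-]$.

\emph{Step 1. If $Q[y,+]+Q[y,-]=0$, then both summands vanish.} This is clear unless both summands contain a $\psi$ of nonzero degree. In that case these degrees are $1$ and $-1$, and $d_i=1$. By Lemma~\ref{M}(2) and its mirror, the summands then lie in $K_i\K[c^{\pm1}]x$ and $K_i^{-1}\K[c^{\pm1}]x'$ for some modes $x,x'$. These spaces meet in zero.

If $i\neq j$, then $Q[y,+]+Q[y,-]=[Q,y]=0$. If $i=j$ and $a=b$, the same sum equals $\frac12[Q(a,a),y]=0$. So (D4) holds in these two cases.

\emph{Step 2.} Fix $i$ and write $e=e_i$. Consider the following statements.
\begin{itemize}
\item[$(a_k)$] $\psi^+_{i;r+e,s-e}=\psi^+_{i;r,s}$ whenever $r+s\leq k$.
\item[$(b_k)$] $Q[y,+]=0$ whenever the marked node is $i$ and the degree is at most $k$.
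\end{itemize}
We claim that $(a_k)$ implies $(b_k)$. Only $j=i$ has to be considered, and then $a\equiv b\pmod e$. By $(a_k)$, changing $a$ by a multiple of $e$ and the mode of $y$ by the opposite amount multiplies $Q[y,+]$ by a power of $c$. So we may assume $a=b$, and Step 1 applies.

\emph{Step 3.} We prove $(a_k)$ by induction on $k$. Choose a scalar node $l$ with $d_l=e$ and $\gamma_{li}\neq0$, and put $H=\theta_l$. One can take $l=i$ if $i$ is scalar and non-isotropic, and $l=N-1$ if $i$ is not scalar. If $i$ is isotropic, take a neighbour $l$ with $d_l=d_i$. This is possible except for an isotropic node $1$ when $N=2$ in types III and IV. We treat that case last.

By \eqref{shift},
\begin{equation}\label{defect}
[H,\psi^+_{i;r,s}]=\gamma_{li}\,(\psi^+_{i;r+e,s}-\psi^+_{i;r,s+e})\qquad(r+s\geq0).
\end{equation}
The statement $(a_e)$ follows from Lemma~\ref{norm}(1) and the case $r+s=0$ of \eqref{defect}.

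Let $r+s=k-e>0$. By induction and \eqref{defect}, $H$ commutes with the $\psi_i^+$ of degree less than $k-e$. For any mode $x$ of any current, $(b_{k-e})$ provides a relation \eqref{top} with leading term $\br{\psi^+_{i;r,s},x}_\pm$. Apply $\operatorname{ad}H$ to it. The terms in which $H$ acts on a mode of $x$ form a multiple of the same relation with $b$ shifted by $e$, so they cancel. What remains says that
\[
Z=K_i^{-1}[H,\psi^+_{i;r,s}]
\]
supercommutes with $x$. By Lemma~\ref{M}(4), $Z$ supercommutes with all Chevalley generators of every frame. It lies in the positive part of any frame whose $i$-th entry is $-s$. So $Z=0$ by Lemma~\ref{nichols}, and \eqref{defect} gives $(a_k)$.

In the remaining case, $(a_k)$ is already known for node $2$ and all $k$. Take $H=h^{(2)}_{2,0}$. By \eqref{nb} it satisfies \eqref{defect} for $i=1$. By induction, conjugation by $\psi_1^+(z)$ acts on $x_2^\pm(w)$ as in \eqref{scalar}, up to degree $k-2$. The two factors in \eqref{scalar} are series in $w^2$, and by the periodicity at node $2$ they cancel on $[x^+_{2,2},x^-_{2,0}]$. So $H$ commutes with $\psi^+_1(z)$ up to degree $k-2$, and $(a_k)$ follows again.

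The mirror argument, starting from Lemma~\ref{norm}(1) for $\theta'$, treats $\psi^-$. This proves (D2) and (D4).

\emph{Step 4.} For $i=j$ we have $Q(a,b)=Q(b,a)$. The derivation $\operatorname{ad}H$ sends $Q(a,b)$ to a nonzero multiple of $Q(a+e,b)+Q(a,b+e)$. Starting from $Q(a,a)=0$, induction on $|a-b|$ gives (D3).
\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{Triangular decomposition}

By \eqref{top}, the relations (D4) move any $\psi^\pm$ past any mode of a current, in either direction. Together with (D2) this gives
\begin{equation}\label{span}
\cU=\cU^<\,\cU^0\,\cU^>,\qquad U=U^<\,U^0\,U^>,
\end{equation}
where $U^<,U^0,U^>$ are the corresponding subalgebras of $U$. Let $U^0_\pm$ be generated by the elements $K_i^{\mp1}\psi^\pm_{i;r,s}$. Let $\cN^>$ be the union of all $\cN_{r,r'}$, and let $\cN^<$ be its mirror.

\begin{lemma}\label{tri}
Multiplication gives $U^0=U^0_-\otimes\K[\widehat Q]\otimes U^0_+$ and $U=U^<\otimes U^0\otimes U^>$. Moreover $U^>=\cN^>$, so (T2) provides PBW bases of $U^>$.
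\end{lemma}

\begin{proof}
By periodicity, $K_i^{-1}\psi^+_{i;k,s}$ lies in $U_r^+$ whenever $r_i\equiv-s\pmod{e_i}$. For the node $N$ in type IV, the other parity of $s$ is reached through
\[
[\theta_N,\psi^+_{N;k,s}]=\pi_k\tau_{NN}(\psi^+_{N;k+1,s}-\psi^+_{N;k,s+1})\qquad(k+s\geq0).
\]
So $U^0_+\subset U_r^+$ for every $r$, and likewise $U^0_-\subset U^-_r$. By (T2) and the triangular decomposition of the frame $r$, for $r$ very negative, multiplication is injective on
\begin{equation}\label{five}
\cN^<\otimes U^0_-\otimes\K[\widehat Q]\otimes U^0_+\otimes\cN^>.
\end{equation}
The same holds with the last two factors interchanged.

Let $\psi\in U^0_+$. Moving $\psi$ to the right gives a finite sum
\[
\psi\,[x^+_{j,r},x^-_{j,s}]=\sum_{k,l}[x^+_{j,r+k},x^-_{j,s+l}]\,Y_{kl}+\sum_{k,l}x^-_{j,s+l}\,x^+_{j,r+k}\,Y'_{kl}
\]
with $Y_{kl},Y'_{kl}\in\K[\widehat Q]U^0_+$. These coefficients do not change when $(r,s)$ is replaced by $(r+2p,s-2p)$. As $p$ varies, the left side and the first sum stay in a finitely generated $\K[c^{\pm1}]$-module, by (D2). If some $Y'_{kl}\neq0$, the second sums for widely spaced $p$ are linearly independent over $\K[c^{\pm1}]$, by \eqref{five}. So all $Y'_{kl}$ vanish.

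It follows that $U^0=U^0_-\K[\widehat Q]U^0_+$. Since $U^>\subset\cN^>$ and $U^<\subset\cN^<$, the remaining assertions follow from \eqref{span} and \eqref{five}.
\end{proof}

We next show that the Serre expressions vanish in $U$ and that $\cU^>$ embeds. The mirror arguments apply to $\cU^<$. The mirror of each positive quadratic relation is the corresponding negative one. The only exception is the sign of $\beta^-$ in type IV, which is not used below.

\subsection{The shuffle map}

Let $\cF$ be the free algebra on the $x^+_{i,r}$. In types III and IV, this subsection concerns only elements with at most one factor $x_N$. The even and odd modes of $x_N$ are then treated separately, each as a current in $z^2$. For suitable polynomials $F_{ij}$, the quadratic relations read
\[
F_{ij}(z,w)\,x_i(z)x_j(w)=(-1)^{\delta_{ij}}F_{ji}(w,z)\,x_j(w)x_i(z).
\]
The algebra $\cF$ is spanned by constant terms $X$ of series $p(z_1,\dots,z_k)\,x_{i_1}(z_1)\cdots x_{i_k}(z_k)$, where $p$ is a Laurent polynomial. Define $S(X)$ by antisymmetrizing
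\[
p\prod_{a<b}F_{i_bi_a}(z_b,z_a)
\]
in the variables belonging to each node.

In a fixed classical weight, $\cF$ is a finite module over the ring $\Lambda$ of Laurent polynomials symmetric in the variables of each node. The map $S$ is $\Lambda$-linear. After localization at $\Lambda\setminus\{0\}$, the quadratic relations reorder and antisymmetrize all words. So $\cF$ modulo the quadratic relations has rank one, and $\ker S$ is the preimage of its torsion submodule.

\begin{lemma}\label{rad}
An element $X\in\cF$ vanishes in $U$ if and only if $S(X)=0$.
\end{lemma}

\begin{proof}
We use induction on the length, length one being clear. Expand $[X,x^-_{j,s}]$ by (D2) and move the $\psi$'s to the left by (D4). The result is a sum of terms $\psi\,X'$ with $X'\in\cF$. Each $\psi$ moves with the same factors as the current it replaces. So, as in \cite{En}, the $S(X')$ are, up to signs and powers of $c$, Laurent coefficients of
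\[
S(X)\Big/\prod_bF_{i_bj}(z_b,z)
\]
in one variable $z$ of node $j$. The expansion is at $\infty$ for $\psi^+$ and at $0$ for $\psi^-$. As $s$ varies, the terms with $\psi=K_j$ give all the coefficients at $\infty$.

If $X=0$ in $U$, then the elements $X'$ accompanying $K_j$ vanish in $U$, by Lemma~\ref{tri}. By induction $S(X')=0$ for all of them, so $S(X)=0$.

Conversely, if $S(X)=0$, then by induction $X$ supercommutes in $U$ with all $x^-_{j,s}$. Choose $r,r'$ with $X\in\cN_{r,r'}$. In the frame $r$ we have $\partial_jX=0$ for $j\in I$. The remaining wall of $C_r$ has negative classical part and is not crossed, so its operator $\partial$ also kills $X$. Hence $X=0$ by Lemma~\ref{nichols}.
\end{proof}

We quote the following result of Tsymbaliuk \cite{Ts}.

\begin{theorem}\label{tsy}
For an untwisted type $A$ diagram with any parity sequence, $\ker S$ is the ideal generated by (Q0), (Q1), (Q2) with $d=1$, and by the coefficients of (S1) and (S2).
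\end{theorem}

\subsection{The positive part in types I and II}

Let $\widetilde\cF$ be the free algebra on the currents of the unfolded diagram, without any identification of currents. Define $\Phi:\widetilde\cF\to\cF$ as follows. Multiply $p(z)\,x_{i_1}(z_1)\cdots x_{i_k}(z_k)$ by $\prod_{a<b}\omega_{i_ai_b}(z_a,z_b)$, substitute $x_{\sigma i}(z)=x_i(-z)$, and take the constant term. This map is $\Lambda$-linear.

The map $\Phi$ sends the quadratic expressions of type $A$ into the span of (Q0)--(Q3). Indeed, the polynomial multiplying $x_i(z)x_j(w)$ becomes
\[
(z-q^{\widetilde B_{ij}}w)(z+q^{\widetilde B_{i,\sigma j}}w),
\]
where a factor is omitted if its exponent is zero. These are the polynomials of (Q0)--(Q3), after $z\mapsto-z$ or $w\mapsto-w$ where necessary. By definition, $\Phi$ sends (S1) and (S2) to our Serre expressions.

Now consider a relation multiplied on both sides by other currents. The factors $\omega$ joining an outer variable to the inner ones do not depend on the order of the inner ones. So $\Phi$ maps the quadratic ideal and the Serre ideal of $\widetilde\cF$ into the corresponding ideals of $\cF$.

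The expressions (S1) and (S2) are torsion modulo the quadratic ideal, by Theorem~\ref{tsy}. Hence so are our Serre expressions, and they vanish in $U$ by Lemma~\ref{rad}.

Let $P$ be a weight component of $\cF$ modulo all quadratic and Serre relations. It has rank one over $\Lambda$. By Lemma~\ref{rad}, it embeds in $U$ if it is torsion-free. We check this after extending scalars to $\overline\K$ and completing at a closed point $y$ of $\operatorname{Spec}\Lambda$.

Choose $\Sigma\subset\overline\K^\times$ with $q\Sigma=\Sigma$ and $\overline\K^\times=\Sigma\sqcup(-\Sigma)$. The point $y$ is a multiset of coordinates $z$ attached to nodes $i$. Lift such a coordinate to $(i,z)$ if $z\in\Sigma$, and to $(\sigma i,-z)$ otherwise. This gives a point $\tilde y$ for the unfolded diagram. The map between the two configuration spaces is \'etale at $\tilde y$, and it matches the orderings of $\tilde y$ with the orderings of $y$.

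No factor $\omega$ vanishes when both of its arguments lie in $\Sigma$. So $\Phi$ identifies the completion of $\widetilde\cF$ at $\tilde y$ with the completion of $\cF$ at $y$. Therefore the completion of $P$ is a quotient of the completion of $\widetilde\cF/\ker S$, by Theorem~\ref{tsy}. The latter is torsion-free of rank one over a regular local ring. A quotient of it of rank one must be the whole module. So $P$ is torsion-free, and $\cU^>$ embeds in $U$.

\subsection{The positive part in types III and IV}

On elements with at most one factor $x_N$, the relations are those of type $A$ in the variables $z^2$. By Lemma~\ref{rad} and Theorem~\ref{tsy}, (S1) and (S2) vanish in $U$, and
\begin{equation}\label{one}
\text{the part of $\cU^>$ of degree at most one in $x_N$ embeds in $U$.}
\end{equation}
The expression (S4) is a Serre relation of one frame.

Any given element of $\cU^>$ involves only modes $x_{i,s}$, $i<N$, with $s$ bounded below. The argument is the same for every even lower bound, so we take the bound to be $0$. Write $(0,r)$ for the frame with entries $0,\dots,0,r$. Put
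\[
v_{N,r}=x_{N,r},\qquad v_{a,r}=\br{x_{a,0},v_{a+1,r}},\qquad V_r=\operatorname{span}\{v_{1,r},\dots,v_{N,r}\},\qquad V=\textstyle\sum_rV_r.
\]
A minimal gallery from $C_{(0,r)}$ to $C_{(0,r+1)}$ crosses exactly the roots $\ve_a+r\delta$ and $\ve_a+\ve_b+2r\delta$. The algebra $\cN_r=\cN_{(0,r),(0,r+1)}$ is the joint kernel of $\partial_1,\dots,\partial_{N-1}$ in the finite type subalgebra generated by $x_{1,0},\dots,x_{N-1,0},x_{N,r}$. Its part of degree one in $x_N$ is $V_r$.

Prolong this gallery across $\alpha_N+(r+1)\delta$. By (T2), $\br{x_{N,r+1},v_{N-1,r}}$ lies in $\cN_r$, which has no vector of that weight. Hence (S3) vanishes in $U$, for every mode of $x_{N-1}$ by the same argument.

\begin{lemma}\label{straight}
In $\cU$, for $b>a$, the space $V_bV_a$ lies in the sum of the spaces $V_{a'}V_{b'}$ with $a\leq a'\leq b'\leq b$ and $a'+b'=a+b$.
\end{lemma}

\begin{proof}
By \eqref{one}, the operator $\br{x_{j,0},\cdot\,}$ with $j<N$ sends $v_{j+1,r}$ to $v_{j,r}$ and kills the other $v_{k,r}$. These operators are twisted derivations, so they preserve $V_aV_{a+1}$. They generate $V_{a+1}V_a$ from the two products $x_{N,a+1}x_{N,a}$ and $x_{N,a+1}v_{N-1,a}$. Both products lie in $V_aV_{a+1}$, by (Q2) and (S3). This proves the case $b=a+1$.

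Let $\theta=K_N^{-1}\psi^+_{N;1,0}\in\cU$. By (D4), $\theta$ supercommutes with $x_{j,s}$ for $j<N$, and
\[
[\theta,x_{N,r}]=\pi_r\tau_{NN}\,x_{N,r+1}\qquad\text{for all }r.
\]
In type IV this uses (Q2) for even $r$ and (Q3) for odd $r$. So $\operatorname{ad}\theta$ maps $V_r$ onto $V_{r+1}$, and
\[
V_bV_a\subset[\theta,V_{b-1}V_a]+V_{b-1}V_{a+1}.
\]
The lemma follows by induction on $b-a$.
\end{proof}

Let $W_r\subset\cU^>$ be the subalgebra generated by $V_r$. Each use of Lemma~\ref{straight} lowers a word in the indices lexicographically, within a finite set of words. So the subalgebra generated by $V$ is spanned by ordered products $W_rW_{r+1}\cdots W_{r'}$.

The elements $x_{1,0},\dots,x_{N-1,0},x_{N,r}$ satisfy (Q0), (S1), (S2) and (S4). By \cite{Y1}, these are defining relations for the positive part of the quantized superalgebra of finite type $B$, for any parities. Hence $W_r$ embeds in $\cN_r$.

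Let $\cN$ be the union of the algebras $\cN_{(0,r),r'}$, and let $A$ be its part of degree zero in $x_N$. It contains all $x_{i,s}$ with $i<N$ and $s\geq0$. By Lemma~\ref{tri} and \eqref{one}, we may regard $A$ as a subalgebra of $\cU^>$.

Apply (T2) to galleries which first increase $r_N$ and then increase the other entries. This shows that multiplication
\begin{equation}\label{indep}
\cN_r\otimes\cN_{r+1}\otimes\dots\otimes\cN_{r'}\otimes A\longrightarrow U
\end{equation}
is injective, and that the degree one part of $\cN$ is $VA$. In particular $AV\subset VA$ in $U$, and hence in $\cU^>$ by \eqref{one}.

So the subalgebra of $\cU^>$ generated by $V$ and $A$ is spanned by the products $W_r\cdots W_{r'}A$. By \eqref{indep} it embeds in $U$. Therefore $\cU^>$ embeds in $U$.

\subsection{The Cartan part}

We have now checked (D1)--(D5) in $U$, so $\Psi$ is defined. It is surjective by Lemma~\ref{M}(4), and injective on $\cU^>$ and $\cU^<$. By \eqref{span} and Lemma~\ref{tri}, its kernel is generated by $\ker\Psi\cap\cU^0$. It remains to show that this intersection is zero in the non-degenerate cases.

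Let $\mathcal H^\pm\subset\cU$ be generated by the $K_i^{\mp1}\psi^\pm_{i;r,0}$ for all scalar nodes $i$. By \eqref{scalar} and (D2), $\mathcal H^+$ and $\mathcal H^-$ are commutative. The coefficients of $\log\big(K_i^{\mp1}\psi_i^\pm(z)\big)$ act on the currents by shifting modes, and their mutual commutators lie in $\K[c^{\pm1}]$.

We use the classical limit \cite[\S\S6--7]{Y2}. Let $\mathbb A$ be the local ring of $\mathbb C[q]$ at $q=1$. Consider the $\mathbb A$-form of $U$ generated by the $E_i$, $F_i/(q-q^{-1})$, $K_\lambda$ and $(K_\lambda-1)/(q-1)$. At $q=1$ it maps onto the enveloping algebra of $\g$. The isomorphisms $T_{C,C'}$ can be normalized to preserve such forms.

Thus suitable multiples of the $x^\pm_{i,r}$ specialize to nonzero root vectors of $\g$. Suitable multiples of the $K_i^{-1}\psi^+_{i;r,s}$ with $r+s=k$ then specialize to a spanning set of $\g_{k\delta}$. Elements with linearly independent specializations are linearly independent over $\K$.

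\emph{Types I, II and III.} Here $\cU^0=\mathcal H^-\K[\widehat Q]\mathcal H^+$. The number of generators of $\mathcal H^+$ in degree $k$ is the number of $i$ with $d_i\mid k$. In the non-degenerate cases this equals $\dim\g_{k\delta}$, by Section 2. So the generators specialize to a basis of $\bigoplus_{k>0}\g_{k\delta}$. By the classical PBW theorem, $\mathcal H^+$ embeds in $U^+$. Likewise $\mathcal H^-$ embeds in $U^-$, and hence $\cU^0$ embeds in $U$.

\emph{Type IV.} Let $\mathcal R\subset\cU$ be generated by $\K[\widehat Q]$ and all $x^\pm_{N,r}$. Put
\[
e=x^+_{N,0},\qquad f=x^-_{N,0},\qquad e'=x^-_{N,1}K_{\delta-\alpha_N},\qquad f'=K_{\delta-\alpha_N}^{-1}x^+_{N,-1}.
\]
By (D2) and (Q2), $[e,f]$ and $[e',f']$ lie in $\K[\widehat Q]$, and $[e,f']=[e',f]=0$. By (D4), the elements $\br{e',e}$ and its mirror raise and lower the modes of $x_N^\pm$ by one. So $\mathcal R$ is generated by $e,e',f,f'$ and $\K[\widehat Q]$. Hence
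\[
\mathcal R=\mathcal R^-\K[\widehat Q]\mathcal R^+,\qquad\cU^0\subset\mathcal H^-\mathcal R^-\,\K[\widehat Q]\,\mathcal R^+\mathcal H^+,
\]
where $\mathcal R^+$ is generated by $e,e'$, and $\mathcal R^-$ by $f,f'$.

The bracket $\br{\br{e',e},e}$ is a multiple of $x^+_{N,1}$, and $\br{e',\br{e',e}}$ is a multiple of $x^-_{N,2}K_{2\delta-\alpha_N}$. So (Q2) gives
\[
\br{\br{\br{e',e},e},e}=0=\br{e',\br{e',\br{e',e}}}.
\]
At $q=1$ these are the Serre relations of $\mathfrak{sl}(3|1)^{(4)}$. This Kac--Moody superalgebra has no isotropic simple root, so they are defining relations for its positive part $\mathfrak n$ (\cite{GK}, \cite[Chapter 2]{Ray}). By Nakayama's lemma, $\mathcal R^+$ is spanned by lifts of a PBW basis of $U(\mathfrak n)$.

The specializations of $e,e',f,f'$ generate a copy of this Kac--Moody superalgebra in $\g$. The multiplicity of $k\delta$ in $\mathfrak n$ is $1,1,2,1$ for $k\equiv0,1,2,3\pmod4$. The algebra $\mathcal H^+$ has $N-1$ generators in each positive even degree. For $m\neq n$ these numbers add up to $\dim\g_{k\delta}$. So the generators of $\mathcal H^+$ specialize to a basis of a complement of $\mathfrak n_{k\delta}$ in $\g_{k\delta}$.

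By the classical PBW theorem, $\mathcal R^+\mathcal H^+$ embeds in $U$. Its image lies in $U^+$, by Lemma~\ref{M}(1). The mirror statement holds as well. The triangular decomposition of $U$ now shows that $\cU^0$ embeds in $U$.

Thus $\Psi$ is an isomorphism in all non-degenerate cases. The triangular decomposition of $\cU$ is Lemma~\ref{tri}. This proves Theorem~\ref{main}.\qed

\begin{remark}
In type IV the element $\theta_N$ is odd, and by \eqref{self} its square shifts the modes of $x_N^\pm$ by two. So $[\theta_N,\theta_N]\neq0$, and the loop Cartan subalgebra is not supercommutative. In particular the relations of the other three types, with scalar functions $g_{ij}$ at every node, cannot describe this series.
\end{remark}

\end{document}
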